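\documentclass{amsart}
\usepackage{latexsym,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Global estimates for optimal transportation]
{On global Lipschitz and H{\"o}lder estimates for optimal transportation
with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the optimal transportation of $e^{-V}dx$ to $e^{-W}dx$.
A.~Kolesnikov proved that $T$ is $\frac{p+1}{q+1}$-H{\"o}lder if the second
differences of $V$ are at most $A_p|h|^{p+1}$ and those of $W$ are at least
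$A_q|h|^{q+1}$. We show that the same assumptions make $T$ Lipschitz with a
dimension-free constant, and we find the best modulus of continuity at all
scales up to an absolute factor. A dimension-free Lipschitz bound persists
under Dini continuous perturbations of both potentials, and the Dini condition
cannot be weakened. Under bounded measurable perturbations of total
oscillation $\kappa$, the mapping is H{\"o}lder at small distances with exponent
$e^{-\kappa/2}$ and a dimension-free coefficient. In every dimension $d\ge3$
this exponent is optimal up to an absolute factor.
\end{abstract}

\maketitle
Keywords: optimal transportation, Monge-Amp{\`e}re equation, dimension-free
estimates, maximum principle, Dini condition, log-concave measures

\section{Introduction}

The contraction theorem of L.~Caffarelli \cite{Caf} says that the optimal
transportation $T=\nabla\varphi$ of $\mu=e^{-V}dx$ to $\nu=e^{-W}dx$ is
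$1$-Lipschitz whenever $D^2V\le \mathrm{Id}\le D^2W$. The bound does not
involve the dimension, and for this reason it has become a standard tool for
functional inequalities. A.~Kolesnikov \cite{Kol} replaced the Hessian bounds by
\begin{equation}\label{Vp}
V(x+h)+V(x-h)-2V(x)\le A_p|h|^{p+1},
\end{equation}
\begin{equation}\label{Wq}
W(y+h)+W(y-h)-2W(y)\ge A_q|h|^{q+1},
\end{equation}
where $0\le p\le1\le q$ and $A_p,A_q>0$. His main result is the estimate
\begin{equation}\label{Kol}
|T(x)-T(x')|\le C(p,q,A_p,A_q)\,|x-x'|^{\alpha},\qquad \alpha=\frac{p+1}{q+1}.
\end{equation}

The later dimension-free results closest to ours are the following.
\begin{itemize}
\item[1)] Gozlan and Sylvestre \cite{GS} extended (\ref{Kol}) to general moduli
of smoothness and convexity by entropic regularization. For power moduli their
exponent is again $\alpha$.
\item[2)] Gw\'o\'zd\'z \cite{Gw1} proved a Lipschitz bound when $D^2V$ is
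bounded from above and $\nu$ is log-concave, or semi-log-concave, with compact
convex support.
\item[3)] Gw\'o\'zd\'z \cite{Gw2} proved a Lipschitz bound when $V$ and $W$ are
Lipschitz perturbations of potentials satisfying Caffarelli's assumptions. This
settled a conjecture of Fathi, Mikulincer and Shenfeld \cite{FMS}. Compactly
supported perturbations had been studied in \cite{CFJ}.
\end{itemize}
The proofs in 2) and 3) use first order Taylor remainders of $V$ and $W$. The
local theory of the Monge-Amp{\`e}re equation needs much less. Densities bounded
away from zero and infinity give a H{\"o}lder mapping \cite{Caf92}, and Dini
continuous densities give a Lipschitz one (see \cite{JW}). However, the
constants provided by that theory depend on the dimension, and so does the
H{\"o}lder exponent. We prove global dimension-free versions of both facts and
obtain the sharp form of (\ref{Kol}) as a special case.

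In Section 2 we estimate the modulus of continuity of $T$ by the solution of a
first order ordinary differential equation (Theorem \ref{general}). Under
(\ref{Vp}) and (\ref{Wq}) this gives
\begin{equation}\label{new}
|T(x)-T(x')|\le 6\,A_q^{-\frac1{q+1}}\min\{t,t^{\alpha}\},\qquad
t=A_p^{\frac1{p+1}}|x-x'|.
\end{equation}
Thus the exponent $\alpha$ only describes large distances, and $T$ is Lipschitz
for all admissible $p,q$. This includes $p=0$, where $V$ can be nowhere
differentiable. If bounded measurable functions $f$ and $g$ are added to $V$
and $W$, then for $t\le1$ a similar estimate holds with the exponent
$$
\beta=\exp\Bigl(-\frac{\osc f+\osc g}{2}\Bigr),\qquad \osc f=\sup f-\inf f .
$$
Both statements are contained in Theorem \ref{main}.

In Section 3 we prove a dimension-free Lipschitz estimate under one-sided Dini
conditions. It extends 3) from Lipschitz to H{\"o}lder and Dini perturbations,
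and the log-concave case of 2) to all sources satisfying (\ref{Vp}). We do not
improve the constants in the settings of \cite{Caf}, \cite{Gw1}, \cite{Gw2};
there the known ones are better. In Section 4 we show that (\ref{new}), the
exponent $\beta$ and the Dini condition are optimal, the first two up to absolute
factors. The Appendix records an isoperimetric consequence.

Let us indicate the origins of the method. At one fixed scale we use the second
difference argument of \cite{Caf}, \cite{Kol}. To descend to smaller scales we
estimate the classical modulus of smoothness of $\varphi$, which is also the
object studied in \cite{GS}. Maximizing jointly in the point and the increment,
with $\varphi$ itself as a penalty at infinity, is a device of \cite{Gw1},
\cite{Gw2}, where it is applied to the Taylor remainder of $\varphi$. A maximum
principle on three collinear points was used by Hung, Liu and Trudinger
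\cite{HLT} to get interior second derivative estimates with Dini data. The step
on which our results rest is the variation leading to (\ref{gain}) below. It
moves the middle point against the two endpoints and gains a factor in the
determinant which depends neither on the dimension nor on the position of the
middle point.

\section{Global H{\"o}lder estimates}

Throughout the paper $\mu=e^{-V}dx$ and $\nu=e^{-W}I_{\Omega}\,dx$ are
probability measures on $\R^d$, the set $\Omega$ is open and convex (possibly
$\Omega=\R^d$), and $V:\R^d\to\R$, $W:\Omega\to\R$ are locally bounded Borel
functions. Inequalities for $W$ are required only at points of $\Omega$. The
standard Gaussian measure is denoted by $\gamma$.

We use two known results. By the Brenier-McCann theorem \cite{McC} there is a
convex function $\varphi$ such that $T=\nabla\varphi$ pushes forward $\mu$ to
$\nu$, and $T$ is unique almost everywhere. Since $\mu$ has full support,
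$\varphi$ is finite on $\R^d$. Next, call the pair $(\mu,\nu)$ \emph{regular} if
$V$ is smooth, $\Omega$ is bounded and $W$ is smooth in a neighborhood of
$\overline\Omega$. For a regular pair $T$ is a smooth diffeomorphism of $\R^d$
onto $\Omega$, $D^2\varphi>0$, and
\begin{equation}\label{MA}
\log\det D^2\varphi=W(\nabla\varphi)-V .
\end{equation}
This is Caffarelli's regularity theorem \cite{Caf92}, in the form given in
\cite{CF} for unbounded domains.

For $0\le\lambda\le1$ we write
\begin{align*}
\delta_hf(x)&=f(x+h)+f(x-h)-2f(x),\\
\Delta_\lambda f(x_0,x_1)&=(1-\lambda)f(x_0)+\lambda f(x_1)
-f\bigl((1-\lambda)x_0+\lambda x_1\bigr).
\end{align*}
We make two assumptions. The first one says that $W$ is more convex than $V$ at
one pair of scales $R,S>0$: there are numbers $a<b$ such that
\begin{equation}\label{gap}
\delta_hV\le a\ \text{ for } |h|=R,\qquad
\delta_vW\ge b\ \text{ for } |v|\ge S .
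\end{equation}
The second one limits the roughness of the potentials: for all $\lambda$ and
all points
\begin{equation}\label{rough}
\Delta_\lambda V(x_0,x_1)\le\sigma(|x_1-x_0|),\qquad
\Delta_\lambda W(y_0,y_1)\ge-\omega(|y_1-y_0|).
\end{equation}
Here $\sigma,\omega:[0,\infty)\to[0,\infty)$ are continuous and non-decreasing.
They need not vanish at zero.

\begin{theorem}\label{general}
Assume (\ref{gap}) and (\ref{rough}). Define $M:(0,R]\to(0,4S]$ by
\begin{equation}\label{M}
\int_{M(r)}^{4S}e^{\omega(u)/2}\,\frac{du}{u}
=\int_r^Re^{-\sigma(u)/2}\,\frac{du}{u}.
\end{equation}
Then $\varphi$ is continuously differentiable and
$$
|T(x)-T(x')|\le M(|x-x'|),\qquad 0<|x-x'|\le R .
$$
\end{theorem}

The function $M$ is increasing and continuously differentiable, $M(0+)=0$,
$M(R)=4S$, and
\begin{equation}\label{theta}
\theta(r):=\frac{rM'(r)}{M(r)}
=\exp\Bigl(-\frac{\sigma(r)+\omega(M(r))}{2}\Bigr)\in(0,1].
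\end{equation}
Set $s(r)=rM(r)/2$ and $s(0)=0$. Then
\begin{equation}\label{s}
s(R)=2RS,\qquad rs'(r)=(1+\theta(r))\,s(r),\qquad 0<s'(r)\le M(r).
\end{equation}

In the next three statements the pair $(\mu,\nu)$ is regular. A shift of $\nu$
adds a linear function to $\varphi$ and affects neither the assumptions nor the
conclusions, so we suppose that $0\in\Omega$. Then the strictly convex function
$\varphi$ has a critical point, and hence tends to $+\infty$ at infinity. We
normalize it by $\min\varphi=0$. Note also that $\nabla\varphi$ is bounded.

\begin{lemma}\label{transl}
Let $\eps>0$, $0<\lambda<1$ and $z=(1-\lambda)x_0+\lambda x_1$. Suppose that
the function
$w\mapsto\Delta_\lambda\varphi(x_0+w,x_1+w)-\eps\varphi(z+w)$
has a maximum at $w=0$. Set $y_i=T(x_i)$ and
$$
P=(1-\lambda)D^2\varphi(x_0)+\lambda D^2\varphi(x_1),\qquad
Q=(1+\eps)D^2\varphi(z).
$$
Then $0<P\le Q$ and
$$
\Delta_\lambda W(y_0,y_1)-\Delta_\lambda V(x_0,x_1)
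\le\log\frac{\det P}{\det Q}+c\,\eps,
$$
where $c=d+\sup_\Omega|\nabla W|\cdot\sup_{y\in\Omega}|y|$.
\end{lemma}

\begin{proof}
The first and second order conditions are
$\bar y:=(1-\lambda)y_0+\lambda y_1=(1+\eps)T(z)$ and $P\le Q$.
By (\ref{MA}) and the concavity of $\log\det$,
\begin{align*}
\log\det P&\ge(1-\lambda)\bigl(W(y_0)-V(x_0)\bigr)
+\lambda\bigl(W(y_1)-V(x_1)\bigr),\\
\log\det Q&\le d\eps+W(T(z))-V(z)\le c\,\eps+W(\bar y)-V(z).
\end{align*}
Subtract the second inequality from the first.
\end{proof}

The following lemma is the argument of \cite{Caf}, \cite{Kol}.

\begin{lemma}\label{onescale}
If (\ref{gap}) holds and $|x_1-x_0|=R$, then
$\Delta_\lambda\varphi(x_0,x_1)\le2RS\,\lambda(1-\lambda)$.
\end{lemma}

\begin{proof}
Let $h=x_1-x_0$ and $0<2c\eps<b-a$. Since $\delta_h\varphi$ is bounded,
$\frac12\delta_h\varphi-\eps\varphi$ attains its maximum at some point $x_*$.
Write $T(x_*\pm h)=\bar y\pm v$. Lemma \ref{transl} with $\lambda=\frac12$ gives
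$\delta_vW(\bar y)\le a+2c\eps<b$, so $|v|<S$. By convexity
$\delta_h\varphi(x_*)\le2\langle v,h\rangle\le2RS$. Hence
$\delta_h\varphi-2\eps\varphi\le2RS$ everywhere, and $\eps\to0$ yields
$\delta_h\varphi\le2RS$.

Now let $z=x_0+\lambda h$. By convexity
\begin{align*}
\varphi(x_0)-\varphi(z)&\le\lambda\bigl(\varphi(z-h)-\varphi(z)\bigr),\\
\varphi(x_1)-\varphi(z)&\le(1-\lambda)\bigl(\varphi(z+h)-\varphi(z)\bigr).
\end{align*}
Therefore
$\Delta_\lambda\varphi(x_0,x_1)\le\lambda(1-\lambda)\,\delta_h\varphi(z)$.
\end{proof}

We come to the main step.

\begin{proposition}\label{descent}
If (\ref{gap}) and (\ref{rough}) hold and $|x_1-x_0|\le R$, then
\begin{equation}\label{smoothness}
\Delta_\lambda\varphi(x_0,x_1)\le\lambda(1-\lambda)\,s(|x_1-x_0|).
\end{equation}
\end{proposition}

\begin{proof}
The function defined by (\ref{M}) with $\sigma+\eta$ in place of $\sigma$ tends
pointwise to $M$ as $\eta\to0$. So we may suppose that
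$\Delta_\lambda V(x_0,x_1)\le\sigma(|x_1-x_0|)-\eta$ with a fixed $\eta>0$.

Assume that (\ref{smoothness}) fails somewhere. We write $h=x_1-x_0$, $r=|h|$,
$z=x_0+\lambda h$ and consider
$$
F(x_0,x_1,\lambda)=(1-\lambda)\varphi(x_0)+\lambda\varphi(x_1)
-(1+\eps)\varphi(z)-\lambda(1-\lambda)s(r)
$$
on the set $\{r\le R,\ 0\le\lambda\le1\}$. Choose $0<\eps<\eta/c$ so small that
$F$ takes a positive value. On this set $\Delta_\lambda\varphi$ is bounded, so
$F\to-\infty$ at infinity and $F$ attains a positive maximum. Clearly $F\le0$
if $r=0$ or $\lambda\in\{0,1\}$. By Lemma \ref{onescale} the same is true if
$r=R$. Hence $0<r<R$ and $0<\lambda<1$ at the maximum point. From now on we
work at this point. Lemma \ref{transl} applies there; we use its notation and
write $\theta=\theta(r)$.

First we vary $h$ with $z$ and $\lambda$ fixed. Since $x_0=z-\lambda h$ and
$x_1=z+(1-\lambda)h$, we get $y_1-y_0=s'(r)h/r$. By (\ref{s})
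\begin{equation}\label{first}
|y_1-y_0|\le M(r),\qquad\langle y_1-y_0,h\rangle=(1+\theta)s(r).
\end{equation}

Next we keep $h$ fixed and move along the curve
$$
x_0(\tau)=x_0+\tau h,\qquad x_1(\tau)=x_1+\tau h,\qquad
\lambda(\tau)=\lambda-(1+\theta)\tau .
$$
On this curve $z(\tau)=z-\theta\tau h$. The second derivative of $F$ at
$\tau=0$ is non-positive and equals
$$
\langle Ph,h\rangle-2(1+\theta)\langle y_1-y_0,h\rangle
-\theta^2\langle Qh,h\rangle+2(1+\theta)^2s(r).
$$
The second and the fourth terms cancel by (\ref{first}). Thus
\begin{equation}\label{gain}
\langle Ph,h\rangle\le\theta^2\langle Qh,h\rangle .
\end{equation}
All eigenvalues of $Q^{-1/2}PQ^{-1/2}$ lie in $(0,1]$, and by (\ref{gain}) the
smallest one is at most $\theta^2$. Hence $\det P\le\theta^2\det Q$.
Lemma \ref{transl} and (\ref{theta}) give
$$
\Delta_\lambda W(y_0,y_1)-\Delta_\lambda V(x_0,x_1)
\le-\omega(M(r))-\sigma(r)+c\,\eps .
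$$
By (\ref{rough}) and (\ref{first}) the left-hand side is at least
$-\omega(M(r))-\sigma(r)+\eta$. This contradicts $c\eps<\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose first that the pair is regular. The passage from (\ref{smoothness}) to
the gradient is standard (cf.\ \cite[Section 2]{GS}). Dividing by $\lambda$ and
letting $\lambda\to0$, we get
$$
E(x,h):=\varphi(x+h)-\varphi(x)-\langle T(x),h\rangle\le s(|h|),
\qquad|h|\le R .
$$
Let $|h|=|x-x'|=r\le R$. The inequality
$\varphi(x+h)\ge\varphi(x')+\langle T(x'),x+h-x'\rangle$ can be rewritten as
$$
\langle T(x')-T(x),h\rangle\le E(x,h)+E(x',x-x').
$$
The right-hand side is at most $2s(r)=rM(r)$. The supremum over $h$ gives the
claim.

In the general case let $\rho_n$ be standard mollifiers supported in the balls
of radius $1/n$. For large $n$ set
$$
\Omega_n=\{y:\ |y|<n,\ \mathrm{dist}(y,\R^d\setminus\Omega)>2/n\},\qquad
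V_n=V*\rho_n,\qquad W_n=W*\rho_n .
$$
The set $\Omega_n$ is open, bounded and convex, and $W_n$ is smooth near its
closure. The functions $e^{-V_n}$ and $e^{-W_n}I_{\Omega_n}$ converge almost
everywhere to the densities of $\mu$ and $\nu$. By Jensen's inequality their
integrals are at most $1$. By the lemmas of Fatou and Scheff{\'e} they converge
in $L^1$. After normalization we obtain regular pairs $(\mu_n,\nu_n)$
converging to $(\mu,\nu)$ in total variation.

Conditions (\ref{gap}) and (\ref{rough}) are preserved by averaging over
translations, by restriction and by adding constants. Hence the corresponding
mappings $T_n$ satisfy the required estimate. In particular, the closed ball of
radius $4S$ centered at $T_n(0)$ has $\nu_n$-measure at least
$\mu_n(|x|\le R)$. Since $\{\nu_n\}$ is tight, $\{T_n(0)\}$ is bounded. By the
Arzel{\`a}-Ascoli theorem a subsequence of $\{T_n\}$ converges locally
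uniformly. The limit is the gradient of a convex $C^1$ function, pushes forward
$\mu$ to $\nu$ and satisfies the same estimate. By uniqueness this function
differs from $\varphi$ by a constant.
\end{proof}

To apply the theorem under (\ref{Vp}) and (\ref{Wq}) we need a classical
inequality of Whitney type.

\begin{lemma}\label{whitney}
Let $f$ be locally bounded on an open convex set and
$\delta_hf\le A|h|^{p+1}$, where $A,p\ge0$. Then
$\Delta_\lambda f(x_0,x_1)\le A(|x_1-x_0|/2)^{p+1}$.
In particular, (\ref{Wq}) implies that $W$ is convex.
\end{lemma}

\begin{proof}
Let $h=x_1-x_0$ and $u(\lambda)=\Delta_\lambda f(x_0,x_1)$. For
$\lambda\le\frac12$ one has
$$
2u(\lambda)-u(2\lambda)=\delta_{\lambda h}f(x_0+\lambda h)\le A(|h|/2)^{p+1}.
$$
For $\lambda\ge\frac12$ the same bound holds for $2u(\lambda)-u(2\lambda-1)$.
Hence $2\sup u\le\sup u+A(|h|/2)^{p+1}$, and $\sup u$ is finite. For the last
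assertion take $f=-W$ and $A=0$.
\end{proof}

\begin{theorem}\label{main}
Let $V=V_0+f$ and $W=W_0+g$, where $V_0$ satisfies (\ref{Vp}), $W_0$ satisfies
(\ref{Wq}), and $f,g$ are bounded Borel functions. Set
$$
\kappa=\osc f+\osc g,\qquad\beta=e^{-\kappa/2},\qquad
\alpha=\frac{p+1}{q+1},\qquad t=A_p^{\frac1{p+1}}|x-x'| .
$$
Then for all $x,x'\in\R^d$
$$
|T(x)-T(x')|\le6\Bigl(\frac{1+2\kappa}{A_q}\Bigr)^{\frac1{q+1}}\cdot
\begin{cases}t^{\beta},&t\le1,\\ t^{\alpha},&t\ge1.\end{cases}
$$
In particular, (\ref{Vp}) and (\ref{Wq}) imply (\ref{new}), and then $T$ is
Lipschitz with constant $6A_p^{1/(p+1)}A_q^{-1/(q+1)}$.
\end{theorem}

\begin{proof}
Dilations of the source and of the target preserve the class of gradients of
convex functions. So we may suppose that $A_p=A_q=1$ and $t=|x-x'|$. By Lemma
\ref{whitney} condition (\ref{rough}) holds with
$$
\sigma(r)=(r/2)^{p+1}+\osc f,\qquad\omega\equiv\osc g .
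$$
Condition (\ref{gap}) holds with $a=R^{p+1}+2\osc f$ and $b=S^{q+1}-2\osc g$,
provided that $S^{q+1}>R^{p+1}+2\kappa$.

If $t\ge1$, we take $R=t$ and let $S$ decrease to its lower bound. Since
$M(R)=4S$,
$$
|T(x)-T(x')|\le4(t^{p+1}+2\kappa)^{\frac1{q+1}}
\le4(1+2\kappa)^{\frac1{q+1}}t^\alpha .
$$
If $t\le1$, we take $R=1$. For $r\le1$ formula (\ref{theta}) gives
$\theta(r)\ge\beta e^{-r/4}\ge\beta-r/4$. Therefore
$$
M(t)=4S\exp\Bigl(-\int_t^1\theta(r)\,\frac{dr}{r}\Bigr)\le4e^{1/4}S\,t^\beta .
$$
It remains to let $S\to(1+2\kappa)^{1/(q+1)}$ and to note that $4e^{1/4}<6$.
\end{proof}

\begin{remark}
If $\kappa\le2\log(1/\alpha)$, then $\beta\ge\alpha$. So the estimate
(\ref{Kol}) itself survives arbitrary measurable perturbations of this size.
\end{remark}

\section{Estimates for the second order derivatives}

In this section $\|D^2\varphi\|$ is the essential supremum of the operator norm
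of the Hessian of a $C^{1,1}$ potential, that is, the Lipschitz constant of $T$.

\begin{theorem}\label{dini}
Assume (\ref{gap}), (\ref{rough}) and
$\int_0^1(\sigma(u)+\omega(u))\frac{du}{u}<\infty$. Then $T$ is Lipschitz and
$$
\|D^2\varphi\|\le\frac{4S}{R}\exp\Bigl(
\int_0^R\bigl(1-e^{-\sigma(u)/2}\bigr)\frac{du}{u}
+\int_0^{4S}\bigl(e^{\omega(u)/2}-1\bigr)\frac{du}{u}\Bigr).
$$
\end{theorem}

\begin{proof}
Relation (\ref{M}) is equivalent to
$$
\log\frac{M(r)}{r}=\log\frac{4S}{R}
+\int_r^R\bigl(1-e^{-\sigma(u)/2}\bigr)\frac{du}{u}
+\int_{M(r)}^{4S}\bigl(e^{\omega(u)/2}-1\bigr)\frac{du}{u}.
$$
Both integrands are non-negative, so Theorem \ref{general} gives the bound for
$|x-x'|\le R$. A longer segment can be divided into short ones.
\end{proof}

By a \emph{modulus} we mean a continuous concave non-decreasing function $m$ on
$[0,\infty)$ with $m(0)=0$. A function $f$ has modulus $m$ if
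$|f(x)-f(x')|\le m(|x-x'|)$. Such a function may be unbounded.

\begin{corollary}\label{perturb}
Let $V=V_0+f$ and $W=W_0+g$, where $V_0$ satisfies (\ref{Vp}), $W_0$ satisfies
(\ref{Wq}), and $f,g$ have a modulus $m$ with
$\int_0^1m(u)\frac{du}{u}<\infty$. Then $T$ is Lipschitz with a constant
depending only on $p,q,A_p,A_q$ and $m$. In particular, if
$\mu=e^{-f}\cdot\gamma$ and $\nu=e^{-g}\cdot\gamma$, then
$$
C(m)^{-1}\,\mathrm{Id}\le D^2\varphi\le C(m)\,\mathrm{Id}.
$$
\end{corollary}

\begin{proof}
Condition (\ref{rough}) holds with $\sigma(r)=A_p(r/2)^{p+1}+m(r)$ and
$\omega=m$. Take $R=1$, $a=A_p+2m(1)$ and $b=a+1$. For $|v|\ge1$ the concavity
of $m$ gives $\delta_vW\ge A_q|v|^{q+1}-2m(1)|v|$. So (\ref{gap}) holds with
some $S$ depending only on $q,A_p,A_q,m(1)$, and Theorem \ref{dini} applies. In
the Gaussian case it also applies to the optimal transportation of $\nu$ to
$\mu$, which is $T^{-1}$.
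\end{proof}

\begin{remark}
The case $p=q=1$, $m(u)=Lu$, $\Omega=\R^d$ is due to Gw\'o\'zd\'z \cite{Gw2}.
Her constant is $\exp(O(L^2))$ for large $L$, whereas ours is doubly exponential
in the size of $g$. The gain here is in the class of perturbations: for
instance, $m(u)=Lu^{\varsigma}$ is allowed for every $0<\varsigma<1$.
\end{remark}

\begin{corollary}\label{body}
Let $V$ satisfy (\ref{Vp}), let $\Omega$ be bounded and let $W$ be convex. Then
$$
\|D^2\varphi\|\le\Bigl(\frac{eA_p}{2}\Bigr)^{\frac1{p+1}}\diam\Omega .
$$
In particular, $\|D^2\varphi\|\le eL\diam\Omega$ if $V$ is $L$-Lipschitz.
\end{corollary}

\begin{proof}
For $S=\frac12\diam\Omega$ the condition on $W$ in (\ref{gap}) is void, so
(\ref{gap}) holds for every $R$. Take $\omega=0$, $\sigma(r)=A_p(r/2)^{p+1}$
and $R=2(2/A_p)^{1/(p+1)}$. Since $1-e^{-\sigma/2}\le\sigma/2$, the first
integral in Theorem \ref{dini} is at most $\frac1{p+1}$. An $L$-Lipschitz
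function satisfies (\ref{Vp}) with $p=0$ and $A_p=2L$.
\end{proof}

For $p=1$ this is known with the better coefficient $0.463\sqrt{A_p}$
\cite{Gw1}. Both \cite{Gw1} and \cite[Section 4]{Kol} require an upper bound on
second derivatives of $V$, which is not needed here when $p<1$.

\section{Sharpness of the estimates}

We begin with dimension one and show that the right-hand side of (\ref{new})
cannot be lowered by more than a factor of $36$, whatever $p$, $q$ and $t$ are.

\begin{proposition}
Let $d=1$, and let $V=\frac12|x|^{p+1}$ and $W=\frac12|y|^{q+1}$ up to
normalizing constants. Then (\ref{Vp}) and (\ref{Wq}) hold with $A_p=A_q=1$, and
$$
T(t)-T(0)\ge\tfrac16\min\{t,t^\alpha\},\qquad t>0 .
$$
\end{proposition}

\begin{proof}
For $1\le n\le2$ one has
$|x+h|^n+|x-h|^n\le2(x^2+h^2)^{n/2}\le2|x|^n+2|h|^n$. For $n\ge2$ both
inequalities are reversed. This proves the first claim.

The mapping $T$ is odd and increasing. Since
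$-0.58\,x\le\log\Gamma(1+x)\le0$ on $[0,1]$, the numbers
$Z_n=\int_0^\infty e^{-u^n/2}du=2^{1/n}\Gamma(1+1/n)$ belong to $[1,2]$ for
$n\ge1$. By the change of variables formula
$T'\ge e^{-1/2}Z_{q+1}/Z_{p+1}>0.3$ on $[0,1]$. This settles the case $t\le1$.
If $1\le t^{p+1}\le3$, then $T(t)>0.3>\sqrt3/6\ge t^\alpha/6$.

Let $t^{p+1}\ge3$. The inequalities $x^n+u^n\le(x+u)^n\le(2x)^n+(2u)^n$, valid
for $x,u\ge0$, give
$$
\tfrac14e^{-(2T(t))^{q+1}/2}\le\nu\bigl([T(t),\infty)\bigr)
=\mu\bigl([t,\infty)\bigr)\le\tfrac12e^{-t^{p+1}/2}.
$$
Hence $(2T(t))^{q+1}\ge t^{p+1}-2\log2\ge t^{p+1}/2$, and $T(t)\ge t^\alpha/3$.
\end{proof}

The two multidimensional examples have a singularity at one point. Their
pattern, a convex function with increasingly eccentric level sets, comes from
the planar counterexamples of X.-J.~Wang \cite{Wang}. The following lemma turns
a local example into a global one.

\begin{lemma}\label{glue}
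Let $\psi$ be $C^1$ near the origin and $\nabla\psi(0)=0$. Suppose that away
from the origin $\psi$ is smooth and $D^2\psi>0$. Let $T_0$ be either
$\nabla\psi$ or its inverse. Then there is a probability measure $\mu=e^{-V}dx$
whose optimal transportation $T$ to $\gamma$ coincides with $T_0$ near the
origin, and
\begin{equation}\label{Vex}
V=\tfrac12|T|^2-\log\det DT+\mathrm{const}\quad\text{on }\R^d\setminus\{0\}.
\end{equation}
For every constant $v_0$ and every $\chi\in C_0^\infty(\R^d)$ equal to $1$ near
the origin, the function $V_0=V-\chi\cdot(V-v_0)$ satisfies (\ref{Vp}) with
$p=1$ and some $A_p$.
\end{lemma}

\begin{proof}
Let $\psi$ be defined on $\{|x|<4r\}$. Take a smooth function $\chi_0$ equal to
$1$ for $|x|\le2r$ and to $0$ for $|x|\ge3r$. Take a smooth non-decreasing
function $\zeta$ equal to $0$ on $[0,r]$, positive on $(r,\infty)$ and equal to
$1$ on $[3r,\infty)$. Set
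$$
\tilde\psi(x)=\chi_0(x)\psi(x)+\Lambda\int_0^{|x|}u\,\zeta(u)\,du .
$$
The integral is convex in $x$, with positive definite Hessian for $|x|>r$. So
$D^2\tilde\psi>0$ away from the origin if $\Lambda$ is large. Then $\tilde\psi$
is strictly convex and $C^1$, and $\nabla\tilde\psi(x)=\Lambda x$ for
$|x|\ge3r$. Consequently $\nabla\tilde\psi$ is a homeomorphism of $\R^d$ and a
smooth diffeomorphism of $\R^d\setminus\{0\}$. Its inverse is the gradient of
the Legendre transform of $\tilde\psi$.

Let $T$ be the one of these two mappings which extends $T_0$, and let $\mu$ be
the image of $\gamma$ under $T^{-1}$. Then (\ref{Vex}) holds. The function $V_0$
is smooth on $\R^d$ and quadratic outside a ball, so its Hessian is bounded.
\end{proof}

\begin{theorem}\label{sharp-exp}
There are absolute constants $C,\kappa_0$ with the following property. For
every $d\ge3$ and $\kappa\ge\kappa_0$ there is a pair satisfying the assumptions
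of Theorem \ref{main} with $p=q=1$, $\nu=\gamma$, $g=0$ and $\osc f\le\kappa$,
such that near the origin $T$ is not H{\"o}lder with any exponent greater than
$Ce^{-\kappa/2}$.
\end{theorem}

\begin{proof}
Multiplying both measures by a Gaussian factor reduces the statement to $d=3$.
Below $c,C,C_0$ are positive absolute constants. Fix an even integer $n\ge8$
and put $k=\frac12-\frac1n$. For $u\in\R$ and $t>0$ set
$$
F=t^k-\tfrac1{10}u^2t^{k-2/n},\qquad G=t-u^n,\qquad H=FG .
$$
For $t=1$ and $|u|\le1$ direct differentiation gives
$$
0.9\le F\le1,\qquad 0<F_t\le0.5,\qquad |F_u|\le0.2,
$$
$$
-F_{uu}=0.2,\qquad |F_{ut}|\le0.1,\qquad 0.2\le-F_{tt}\le0.25 .
$$
So at these points the eigenvalues of $-D^2F$ lie in $[0.1,0.35]$, and
$H_t=F+GF_t$ lies in $[0.9,1.5]$.

Since $H(l^{1/n}u,lt)=l^{1+k}H(u,t)$ for $l>0$, we have $H_t>0$ whenever
$t\ge u^n$, $t>0$. As $t$ runs from $u^n$ to $\infty$, the function $H$
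increases from $0$ to $\infty$. For $(u,w)\in\R\times\R^2$ different from the
origin define $\psi(u,w)\ge u^n$ by
\begin{equation}\label{implicit}
H\bigl(u,\psi(u,w)\bigr)=\tfrac12|w|^2,
\end{equation}
and let $\psi(0)=0$. By the implicit function theorem $\psi$ is smooth away
from the origin. Moreover,
$$
\psi(u,0)=u^n,\qquad\psi\bigl(l^{1/n}u,l^{(1+k)/2}w\bigr)=l\,\psi(u,w).
$$
The exponents $1/n$ and $(1+k)/2$ are less than $1$. Hence $\psi$ is $C^1$ and
$\nabla\psi(0)=0$. We claim that away from the origin
\begin{equation}\label{det}
D^2\psi>0,\qquad c\le\det D^2\psi\le Cn^2 .
\end{equation}
Since $2(\frac1n+1+k)=3$, the determinant is invariant under the above scaling.
By scaling and continuity it is enough to consider points with $\psi=1$ and
$w\ne0$. At such points $|u|<1$ and $0<G\le1$.

Take a vector $X=(\xi,\zeta_1,\zeta_2)$, where $\zeta_1$ is the component along
$w$ and $\zeta_2$ is the orthogonal component in $\R^2$. Put
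$Y=(\xi,\partial_X\psi)$. Differentiating (\ref{implicit}) once and twice along
$X$, we get
$$
\langle\nabla H,Y\rangle=|w|\zeta_1,\qquad
H_t\langle D^2\psi\,X,X\rangle=\zeta_1^2+\zeta_2^2-\langle D^2H\,Y,Y\rangle .
$$
As $|w|^2=2H$, this means that
$H_t\langle D^2\psi\,X,X\rangle=\zeta_2^2+\langle NY,Y\rangle$, where
$$
N=-D^2H+\frac{\nabla H\otimes\nabla H}{2H}=B+\frac{v\otimes v}{2H},
$$
$$
B=-G\,D^2F-F\,D^2G,\qquad v=G\nabla F-F\nabla G .
$$
The linear mapping $(\xi,\zeta_1)\mapsto Y$ has determinant $|w|/H_t$.
Therefore, with $v^\perp=(v_2,-v_1)$,
$$
\det D^2\psi=2H\,H_t^{-5}\det N
=H_t^{-5}\bigl(2H\det B+\langle Bv^\perp,v^\perp\rangle\bigr).
$$
The bounds on $F$ show that $cB_0\le B\le CB_0$, where
$B_0=\diag(G+n^2u^{n-2},\,G)$. In particular $N>0$, and so $D^2\psi>0$. Further,
$$
1\le G+n^2u^{n-2}\le2n^2,\qquad|v_1|\le n+1,\qquad
0.4\le|v_2|=F-GF_t\le1 .
$$
Hence $0\le2H\det B\le Cn^2$ and
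$c\le\langle Bv^\perp,v^\perp\rangle\le Cn^2$. This proves (\ref{det}).

Apply Lemma \ref{glue} with $T_0=(\nabla\psi)^{-1}$. By (\ref{Vex}) and
(\ref{det}), in a punctured neighborhood of the origin $V$ takes values in an
interval $[v_0,v_0+2\log n+C_0]$. Put $V(0)=v_0$ and $f=\chi\cdot(V-v_0)$, where
$0\le\chi\le1$ has sufficiently small support. Then $\osc f\le2\log n+C_0$. On
the other hand, $\nabla\psi(u,0)=(nu^{n-1},0)$, so for small $x_1\ge0$
$$
T(x_1,0,0)=\bigl((x_1/n)^{\frac1{n-1}},0,0\bigr).
$$
Set $\kappa_0=2\log8+C_0$ and let $n$ be the largest even integer with
$2\log n+C_0\le\kappa$. Then
$\frac1{n-1}\le\frac2{n+2}\le2e^{C_0/2}e^{-\kappa/2}$.
\end{proof}

Finally, the integral condition in Corollary \ref{perturb} is necessary.

\begin{proposition}
Let $d\ge2$ and let $m$ be a modulus with $\int_0^1m(u)\frac{du}{u}=\infty$.
There is a probability measure $\mu=e^{-V_0-f}dx$ such that $V_0$ satisfies
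(\ref{Vp}) with $p=1$, $f$ has modulus $Cm$ for some $C$, and the optimal
transportation of $\mu$ to $\gamma$ is not Lipschitz.
\end{proposition}

\begin{proof}
It is enough to treat $d=2$. In this proof $C$ may depend on $m$. Let
$\tilde m$ be the convolution of $\tau\mapsto m(e^\tau)$ with a mollifier
supported in $[-1,1]$, and let $\ell(\tau)=\int_\tau^0\tilde m(u)\,du$. Then
$\ell(\tau)\to+\infty$ as $\tau\to-\infty$. Since
$m(e^{\tau+1})\le e\,m(e^\tau)$, we have
$$
|\ell'(\tau)|+|\ell''(\tau)|+|\ell'''(\tau)|\le Cm(e^\tau).
$$
In particular $\ell'(\tau)\to0$ as $\tau\to-\infty$. It follows that
$e^{\ell(\log t)}\le Ct^{-1/3}$ for small $t>0$, and that the ellipses
$$
e^{\ell(\log t)}x_1^2+e^{-\ell(\log t)}x_2^2=2t
$$
foliate a punctured neighborhood of the origin. Let $\psi=t$ on the ellipse
with parameter $t$, and $\psi(0)=0$. Then $\psi$ is smooth away from the origin
and $\psi(x_1,0)/x_1^2\to\infty$ as $x_1\to0$.

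Set $L_t=\sqrt t\,\diag(e^{-\ell(\log t)/2},e^{\ell(\log t)/2})$ and
$\psi_t=t^{-1}\psi\circ L_t$. Note that $\det L_t=t$ and
$\|L_t^{-1}\|\le Ct^{-2/3}$. The function $\psi_t$ is defined in the same way as
$\psi$, with $\ell(\cdot+\log t)-\ell(\log t)$ in place of $\ell$. By implicit
differentiation, its derivatives up to the third order on the circle
$\{\psi_t=1\}=\{|x|^2=2\}$ are smooth functions of $x$ and of the values of
$\ell',\ell'',\ell'''$ at $\log t$. When these values vanish, one gets the
derivatives of $|x|^2/2$. In general the difference is therefore at most $Cm(t)$.

Put $J=\log\det D^2\psi$ and $J(0)=0$. Scaling back, we find that on
$\{\psi=t\}$ with small $t$
$$
|\nabla\psi|\le Ct^{1/3},\qquad 0<D^2\psi\le Ct^{-1/3}\,\mathrm{Id},\qquad
|J|\le Cm(t),\qquad|\nabla J|\le C\,\frac{m(t)}{t}.
$$
Thus $\psi$ satisfies the assumptions of Lemma \ref{glue}, and $|\nabla\psi|^2$
is Lipschitz near the origin. Let $x,x'$ be close to the origin and $r=|x-x'|$.
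If $\psi\ge r$ on the segment $[x,x']$, then $|J(x)-J(x')|\le Cm(r)$, because
$m(t)/t$ is non-increasing. Otherwise $\psi\le Cr$ at both endpoints, and the
same estimate follows from the bound on $|J|$.

Apply Lemma \ref{glue} with $T_0=\nabla\psi$. By (\ref{Vex}) and the inequality
$m(r)\ge m(1)r$ for $r\le1$, the potential $V$ has modulus $Cm$ near the origin.
Hence $f=\chi V$ has modulus $Cm$ on $\R^2$ if the support of $\chi$ is small.
Since $\psi(x_1,0)/x_1^2$ is unbounded, $T$ is not Lipschitz.
\end{proof}

\section{Appendix: application to isoperimetric inequalities}

A H{\"o}lder mapping transfers concentration inequalities but gives no bound on
boundary measure. Estimate (\ref{new}) provides both. Let $\Phi$ be the standard
normal distribution function and $B_r=\{y:\mathrm{dist}(y,B)\le r\}$.

\begin{corollary}
Let $W$ satisfy (\ref{Wq}). For every closed set $B$ with $0<\nu(B)<1$ and every
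$r>0$
$$
\nu(B_r)\ge\Phi\Bigl(\Phi^{-1}(\nu(B))
+\max\bigl\{\varrho,\varrho^{\frac{q+1}2}\bigr\}\Bigr),\qquad
\varrho=\tfrac16A_q^{\frac1{q+1}}r .
$$
\end{corollary}

\begin{proof}
Take $\mu=\gamma$, so that $p=1$ and $A_p=1$. Let $K=T^{-1}(B)$ and
$t=\max\{\varrho,\varrho^{(q+1)/2}\}$. By (\ref{new}) one has
$T(K_t)\subset B_r$. Hence $\nu(B_r)\ge\gamma(K_t)$. The Gaussian isoperimetric
inequality $\gamma(K_t)\ge\Phi(\Phi^{-1}(\gamma(K))+t)$ (see \cite{Led}) and the
equality $\gamma(K)=\nu(B)$ complete the proof.
\end{proof}

The corresponding bound in \cite[Section 5]{Kol} contains only the power
$r^{(q+1)/2}$. The linear term allows one to let $r\to0$ and obtain an
isoperimetric inequality of Gaussian type. Such inequalities are not new for
these measures: they were proved by localization in \cite{MS}. Here they follow,
together with concentration, from one estimate of the optimal mapping.

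\end{document}
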